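# The critical branching Markov chain is transient: a proof by counting leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert and Müller proved that a branching Markov chain with constant mean offspring $m>1$ is transient if and only if $m\rho\le 1$, where $\rho$ is the spectral radius of the underlying chain. Earlier proofs reduce the critical case to the extinction theorem for critical Galton–Watson processes. We give a direct proof. It uses only first moments and the fact that a finite tree has no more branch points than leaves.

## 1. Introduction

Let $P=(p(x,y))$ be an irreducible stochastic matrix on a countable set $X$. Its spectral radius
$$\rho=\limsup_{n\to\infty}p^{(n)}(x,x)^{1/n}$$
does not depend on $x$.

A *branching Markov chain* (BMC) starts from one particle, the *root*. At each step, a particle at $x$ is replaced by $j\ge1$ children with probability $\mu_j(x)$, and each child takes one step according to $P$. All these choices are independent. The mean offspring at $x$ is $m(x)=\sum_j j\mu_j(x)<\infty$.

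The particles form a family tree in which every generation is finite. The *subtree* of a particle consists of that particle and its descendants. By construction, the process has the following Markov property.

> **(M)** Given the process up to a fixed time $n$, the subtrees of the particles of generation $n$ are independent BMCs started from their positions.

Let $\alpha(x)$ be the probability that the BMC started at $x$ visits $x$ infinitely often. The BMC is *transient* if $\alpha\equiv0$, and *recurrent* otherwise.

**Theorem 1** (Gantert–Müller [5, Theorem 3.2]). *Suppose that $m(x)=m>1$ for all $x$. If $m\le1/\rho$, then $\alpha(x)=0$ for all $x$. If $m>1/\rho$, then $\alpha(x)>0$ for all $x$.*

The offspring law may vary from site to site, and no moment beyond the first is assumed.

### Earlier proofs

The non-critical cases go back to Benjamini and Peres [1]. The difficulty is the case $m=1/\rho$, where the expected total number of visits can be infinite. Gantert and Müller treat it using a $\rho$-superharmonic function obtained by compactness, a supermartingale, and an embedded Galton–Watson process.

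The simplest proof I know of avoids the superharmonic function. It appears in Woess [9, Section 5.C], in Bertacchi and Zucca [3] for continuous time, and in Zucca [10, Theorem 4.1] for general branching random walks. Its transience half has five steps.

1. The particles that are the $j$th in their ancestral line to return to a site $o$ form generation $j$ of a Galton–Watson process. This uses the branching property along a random, possibly infinite, set of particles.
2. The mean of that process is identified as $U(m)$, where $U$ is the generating function of the first return time to $o$.
3. The renewal identity $G=1/(1-U)$ for the Green function, followed by a limit at its radius of convergence, gives $U(1/\rho)\le1$.
4. The embedded process is checked to be non-degenerate.
5. The extinction theorem for critical Galton–Watson processes is applied.

Müller [7, Section 2.2] describes both routes and adds a continuity argument based on the same embedded process. Site-dependent means are treated in [8, 10]. All these proofs rely on step 5.

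### What is new

The contribution is a proof of transience that uses none of the five steps. They are replaced by one counting inequality, (1) below. It shows that recurrence makes the expected number of visits double at regular intervals. The argument needs no auxiliary process, generating function, martingale or random time, and it quotes no theorem about branching processes.

The idea of counting branch points against leaves comes from Burton and Keane's proof of uniqueness of the infinite percolation cluster [4]. Hutchcroft [6] used a related lemma on finite subsets of trees, originating with Benjamini and Schramm [2], to study intersections of branching random walks on unimodular graphs. To my knowledge, such a count has not been used to prove Theorem 1.

The recurrence half below is the classical argument of [1, 5], written out in full. Section 2 is the entire proof of Theorem 1. Section 3 derives the other theorems of [5] and a tail bound.

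## 2. The proof

Fix any site $o$ and start the BMC there. Call a particle located at $o$ a *visit*. Let $Z_n$ be the number of visits in generation $n$, and put $N_n=Z_0+\dots+Z_n$.

**Proposition 2.** *Suppose that $m(o)>1$; the means need not be constant. Then $\alpha(o)>0$ if and only if $\mathbb E Z_n>1$ for some $n$.*

This implies Theorem 1. For constant mean, $\mathbb E Z_n=m^np^{(n)}(o,o)$. Also $\rho=\sup_{n\ge1}p^{(n)}(o,o)^{1/n}$, because $p^{(jn)}(o,o)\ge p^{(n)}(o,o)^j$. Hence $\mathbb E Z_n>1$ for some $n$ exactly when $m\rho>1$.

### Proof of "only if"

Given integers $k,L\ge1$, call a visit $v$ a *fork* if it has two children whose subtrees each contain at least $k$ visits within $L$ generations of $v$. Let $q$ be the probability that the root is a fork. We claim that
$$\mathbb E N_{n+L}\ \ge\ kq\;\mathbb E N_n\qquad\text{for all }n\ge0. \tag{1}$$

Cut the family tree after generation $n+L$. Let $H$ be the set of particles whose subtree, in this finite tree, contains at least $k$ visits. The parent of a particle of $H$ is also in $H$, so $H$ is a finite rooted tree, possibly empty. Its leaves have disjoint subtrees, so there are at most $N_{n+L}/k$ of them.

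Every fork in generations $0,\dots,n$ is a branch point of $H$, meaning that it has at least two children in $H$. A finite rooted tree has no more branch points than leaves: if it is nonempty and $c(v)$ is the number of children of $v$, then $\sum_v(c(v)-1)=-1$. So there are at most $N_{n+L}/k$ forks in generations $0,\dots,n$. By (M), their expected number is $q\,\mathbb E N_n$. This proves (1).

Now suppose that $\alpha(o)>0$. The root has finitely many children, and given their number, their subtrees are independent with a fixed common law. So each subtree contains infinitely many visits with some probability $\beta>0$. Since $m(o)>1$, the root has at least two children with some probability $b>0$. Therefore
$$\lim_{L\to\infty}q\ \ge\ b\beta^2\qquad\text{for every }k.$$

Choose $k>2/(b\beta^2)$, and then $L$ so large that $kq\ge2$. By (1), $\mathbb E N_{jL}\ge2^j$ for all $j$. If $\mathbb E Z_n\le1$ for all $n$, this gives $2^j\le jL+1$ for all $j$, which is false. ∎

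### Proof of "if"

Suppose that $\mathbb E Z_\ell>1$, and put $g(s)=\mathbb E\,s^{Z_\ell}$. Since $(1-g(s))/(1-s)\to\mathbb E Z_\ell$ as $s\uparrow1$, there is $s\in(0,1)$ with $g(s)\le s$. Counting only the descendants of the visits in generation $j\ell$, we get from (M)
$$\mathbb E\,s^{Z_{(j+1)\ell}}\le\mathbb E\,g(s)^{Z_{j\ell}}\le\mathbb E\,s^{Z_{j\ell}}.$$
As $Z_0=1$, it follows that $\mathbb P(Z_{j\ell}=0)\le\mathbb E\,s^{Z_{j\ell}}\le s$ for all $j$. Hence
$$1-\alpha(o)\le\liminf_{j\to\infty}\mathbb P(Z_{j\ell}=0)\le s<1.\qquad ∎$$

This completes the proof of Theorem 1.

**Remark.** The "only if" argument uses the hypothesis $m(o)>1$ only to get $b>0$, and it remains valid when particles may have no children. Taking $X$ to be a single point, it proves that a Galton–Watson process with mean at most $1$ and $b>0$ dies out. So the theorem quoted in step 5 of the earlier proofs is itself a special case of the count.

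## 3. Complements

Nothing in this section is needed for Theorem 1. The means may depend on the site unless stated otherwise.

### A tail bound

Inequality (1) also makes transience quantitative. Let $N=\sum_{n\ge0}Z_n$ be the total number of visits, and let $b=1-\mu_1(o)$.

**Corollary 3.** *Suppose that $m(o)>1$ and $\alpha(o)=0$. Choose $r\ge1$ with $p^{(r)}(o,o)>0$. Then, for all $k\ge1$,*
$$\mathbb P(N\ge k)\le\frac{1}{p^{(r)}(o,o)\sqrt{bk}}.$$

*Proof.* By Proposition 2, $\mathbb E N_n\le n+1$. So (1) forces $kq\le1$ for all $k$ and $L$. Let $\beta_k$ be the probability that the subtree of the root's first child contains at least $k$ visits. Letting $L\to\infty$ gives $b\beta_k^2\le1/k$.

The line of first children moves according to $P$. Applying (M) at time $r$ to this line gives $\beta_k\ge p^{(r)}(o,o)\,\mathbb P(N\ge k)$. ∎

### The other results of Gantert and Müller

These follow from Proposition 2 by standard arguments. Let $\mathcal F_n$ be the history up to time $n$. We use Lévy's zero–one law: for every event $B$ determined by the process, $\mathbb P(B\mid\mathcal F_n)\to\mathbf 1_B$ almost surely.

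Let $A$ be the event that every site is visited infinitely often, and write $\mathbb P_x$ for the law of the BMC started at $x$.

**Lemma 4** (cf. [1] and [5, Lemma 1.1]). *We have $\alpha(x)=\mathbb P_x(A)$ for all $x$. Moreover, either $\alpha\equiv0$, or $\alpha\equiv1$, or $0<\alpha(x)<1$ for all $x$.*

*Proof.* Given $x$ and $y$, choose $r$ with $p^{(r)}(x,y)>0$. Let $B_t$ be the event that $y$ is visited at some time $\ge t$. Whenever $x$ is occupied at a time $n\ge t$, following first children shows that $\mathbb P(B_t\mid\mathcal F_n)\ge p^{(r)}(x,y)$. By Lévy's law, $B_t$ occurs almost surely on the event that $x$ is visited infinitely often. This holds for all $t$ and $y$, so $\alpha(x)=\mathbb P_x(A)$.

Conditioning on the first generation now gives
$$1-\alpha(x)=\sum_{j\ge1}\mu_j(x)\Big(\sum_y p(x,y)\big(1-\alpha(y)\big)\Big)^j.$$
So if $\alpha(x)\in\{0,1\}$, then $\alpha(y)=\alpha(x)$ whenever $p(x,y)>0$. Irreducibility finishes the proof. ∎

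**Corollary 5** ([5, Theorem 3.1]). *Suppose that $m(o)>1$ for some $o$, and that some $f:X\to(0,\infty)$ satisfies $Pf(x)\le f(x)/m(x)$ for all $x$. Then the BMC is transient.*

*Proof.* Put $M(x,y)=m(x)p(x,y)$. Then $Mf\le f$, so $M^n(o,o)f(o)\le M^nf(o)\le f(o)$. Thus $\mathbb E Z_n=M^n(o,o)\le1$ for all $n$. Proposition 2 gives $\alpha(o)=0$, and Lemma 4 gives $\alpha\equiv0$. ∎

**Corollary 6** ([5, Theorem 3.4]). *Suppose that $m(x)=m>1$ for all $x$, and that the group of permutations of $X$ preserving $P$ and $\mu$ has finitely many orbits. Then $\alpha\equiv0$ if $m\le1/\rho$, and $\alpha\equiv1$ if $m>1/\rho$.*

*Proof.* The first case is Theorem 1. In the second case, $\alpha$ is positive by Theorem 1 and constant on orbits, so $\varepsilon=\min_x\alpha(x)>0$. Every generation is nonempty, so (M) and Lemma 4 give $\mathbb P_x(A\mid\mathcal F_n)\ge\varepsilon$ for all $n$. By Lévy's law, $\alpha(x)=\mathbb P_x(A)=1$. ∎
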